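\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{Remarks}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\DIM}{DIM}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\wG}{\widehat{G}}
\newcommand{\van}{\mathsf{v}}

\begin{document}
\title[Decomposition of generalized regular representations]
{The $z$-measures and the complete decomposition of generalized regular representations of big wreath products}
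\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We attach a generalized regular representation $T_z$ of the big wreath product $S_\infty(G)$ to every square integrable function $z$ on an arbitrary compact group $G$, and compute its $z$-measures. This extends a theorem of Strahov, in which $z$ is central, continuous and nowhere zero, and $\wG$ is countable. In general the $z$-measures describe only one summand of $T_z$. We decompose the whole of $T_z$ into irreducible representations, find all the spectral measures, and prove that the decomposition is multiplicity free. Two representations of the family are either equivalent or disjoint, and we determine which is the case. For non-central $z$ the components are not spherical and, outside an explicit exceptional case, they give factors of type $\mathrm{III}_1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statement of the problem and main results}
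Let $G$ be a compact group, let $S_n(G)=G^n\rtimes S_n$, and let $S_\infty(G)=\bigcup_nS_n(G)$ be the big wreath product. For trivial $G$ this is the infinite symmetric group $S_\infty$, whose representation theory is presented in the book by Borodin and Olshanski \cite{BOBook}.

Kerov, Olshanski, and Vershik \cite{KOV} based harmonic analysis on $S_\infty$ on a family of representations $T_z$, $z\in\C$, of $S_\infty\times S_\infty$. They computed a distinguished spherical function of $T_z$ in terms of the $z$-measures on partitions. They also proved that $T_z$ is multiplicity free, decomposed it at the integer points, where the distinguished vector is not cyclic, and showed that $T_z$ and $T_{z'}$ are disjoint unless $z'\in\{z,\bar z\}$. The spectral measures at non-integer points were described by Borodin and Olshanski \cite{BOLetters}.

The characters of $S_\infty(G)$ are known from the works of Hirai, Hirai, and Hora \cite{HHH1,HHH2,HH}. Analogues of $T_z$ were introduced by Strahov, first for finite $G$ \cite{StrahovFinite}, and then for compact $G$ with countable dual \cite{Strahov}. The parameter is now a continuous central function $z:G\to\C\setminus\{0\}$. The main result of \cite{Strahov}, Theorem 1.2 there, is a product formula for the $z$-measures, and thus for the spherical function of the distinguished vector.

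The present paper has two aims. The first is to remove all the assumptions from this formula: $G$ is any compact group, and $z$ is any element of $L^2(G)$, central or not. The second is to pass from one vector to the whole representation, and to decompose and classify the $T_z$ in the same generality.

The computation in \cite{Strahov} uses characters, and so needs $z$ to be central. We compute instead the operator Fourier transform of the embeddings that define $T_z$. The answer is a tensor product over the boxes of Young diagrams, and all our results come from this structure.

\subsubsection{The representations $T_z$}
All Haar measures are normalized. Fix $z\in L^2(G)$ and put $I=\int_G|z(g)|^2dg$. For $x=((g_1,\ldots,g_{n+1}),s)\in S_{n+1}(G)$ set $\theta_z(x)=z(g_{n+1})$ if $s(n+1)=n+1$, and $\theta_z(x)=1$ otherwise. Let $p_{n,n+1}:S_{n+1}(G)\to S_n(G)$ be the canonical projection, see Section \ref{SProj}. The formula
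\begin{equation}\label{Ln}
(L_nf)(x)=\sqrt{\frac{n+1}{I+n}}\;\theta_z(x)\,f(p_{n,n+1}(x))
\end{equation}
defines an isometry $L^2(S_n(G))\to L^2(S_{n+1}(G))$. It commutes with the biregular action $f(x)\mapsto f(w_2^{-1}xw_1)$ of $(w_1,w_2)\in S_n(G)\times S_n(G)$. Here $n\geq0$, except that $n\geq1$ when $z=0$.

\begin{defn}
The representation $T_z$ of $S_\infty(G)\times S_\infty(G)$ is the inductive limit of the biregular representations under the maps $L_n$. For $z\neq0$, the distinguished vector $\xi_z$ is the image of $1\in\C=L^2(S_0(G))$.
\end{defn}
Under the assumptions of \cite{Strahov} these are the representation and the vector considered there; see Section \ref{SProj}.

\subsubsection{A formula for the $z$-measures}
For $\zeta\in\wG$ let $(\pi^\zeta,V^\zeta)$ be a representation of class $\zeta$, let $d_\zeta=\dim V^\zeta$, and let $\tr=d_\zeta^{-1}\Tr$ be the normalized trace on $\End V^\zeta$. Set
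\begin{equation}\label{Azeta}
A_\zeta=d_\zeta\int_Gz(g)\pi^\zeta(g)^*dg\in\End V^\zeta .
\end{equation}
Let $a_\zeta$ be the complex number determined by
$$
\operatorname{Re}a_\zeta=\operatorname{Re}\tr A_\zeta,\qquad
|a_\zeta|^2=\tr(A_\zeta^*A_\zeta),\qquad \operatorname{Im}a_\zeta\geq0 .
$$
It exists by the Cauchy--Schwarz inequality. The Parseval identity gives $\sum_\zeta|a_\zeta|^2=I$, and for real $c$ we have
\begin{equation}\label{ac}
\tr\left((A_\zeta+c)^*(A_\zeta+c)\right)=|a_\zeta+c|^2 .
\end{equation}

The irreducible representations $\pi^\Lambda$ of $S_n(G)$ are indexed by the set $\Y_n(\wG)$ of families $\Lambda=(\Lambda(\zeta))_{\zeta\in\wG}$ of Young diagrams with $n$ boxes in total. Let $L^2(S_n(G))=\bigoplus_\Lambda\HH_\Lambda$ be the Peter--Weyl decomposition. We define the \textit{$z$-measure} $M_z^{(n)}(\Lambda)$ as the squared norm of the projection of $\xi_z$ to $\HH_\Lambda$.

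\begin{thm}\label{T1}
For every compact group $G$ and every nonzero $z\in L^2(G)$,
\begin{equation}\label{Mz}
M_z^{(n)}(\Lambda)=\frac{n!}{(I)_n}\prod_{\zeta\in\wG}\;\prod_{\Box\in\Lambda(\zeta)}
\frac{\tr\left((A_\zeta+c(\Box))^*(A_\zeta+c(\Box))\right)}{h^2(\Box)} .
\end{equation}
Here $c(\Box)$ is the content, $h(\Box)$ is the hook length, and $(I)_n=I(I+1)\cdots(I+n-1)$.
\end{thm}

\begin{Remarks}
\textbf{(a)} The matrix coefficient $\chi_z(x)=\langle T_z(x,e)\xi_z,\xi_z\rangle$ is given by equation (\ref{chiz}) below. If $z$ is central, then $A_\zeta$ is the scalar $\langle z,\chi^{\pi^\zeta}\rangle_G$, and $M_z^{(n)}(\Lambda)$ is the coefficient of the normalized character of $\pi^\Lambda$ in $\chi_z$. So Theorem \ref{T1} contains Theorem 1.2 of \cite{Strahov}.\\
\textbf{(b)} The range of $z$ cannot be enlarged, since $\theta_z\cdot(f\circ p_{n,n+1})$ with $f\neq0$ is square integrable only if $z\in L^2(G)$.
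\end{Remarks}

\subsubsection{The decomposition of $T_z$}\label{SSdec}
Let $\widetilde\Omega$ be the cone of triples $(\alpha,\beta,\delta)$, where $\alpha_1\geq\alpha_2\geq\ldots\geq0$, $\beta_1\geq\beta_2\geq\ldots\geq0$, and $\sum_i(\alpha_i+\beta_i)\leq\delta<\infty$. Its section $\delta=1$ is the Thoma simplex $\Omega$. The generalized Thoma set is
$$
\triangle=\Bigl\{\omega=(\omega_\zeta)_{\zeta\in\wG}:\ \omega_\zeta=(\alpha_\zeta,\beta_\zeta,\delta_\zeta)\in\widetilde\Omega,\ \ \sum_\zeta\delta_\zeta=1\Bigr\}.
$$

We need two kinds of probability measures on $\Omega$. For $a\in\C\setminus\Z$ let $\sigma_a$ be the spectral $z$-measure of $S_\infty$ with parameter $a$, see (\ref{sigmaa}). For integers $p,q\geq0$, not both zero, let $\Omega(p,q)$ be the face $\alpha_1+\ldots+\alpha_p+\beta_1+\ldots+\beta_q=1$ of $\Omega$. Let $\sigma_{p,q}$ be the probability measure on $\Omega(p,q)$ whose Lebesgue density is proportional to
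\begin{equation}\label{density}
\frac{\prod_{i<j\leq p}(\alpha_i-\alpha_j)^2\prod_{i<j\leq q}(\beta_i-\beta_j)^2}
{\prod_{i\leq p}\prod_{j\leq q}(\alpha_i+\beta_j)} .
\end{equation}

Put $Z=\{\zeta\in\wG:a_\zeta\in\Z\}$. By (\ref{ac}), $\zeta\in Z$ if and only if $A_\zeta$ is an integer multiple of the identity, possibly zero. Let $\mathcal K_z$ be the set of finitely supported maps $\kappa:Z\to\Z_{\geq0}$; when $z=0$ we exclude $\kappa=0$. For $\kappa\in\mathcal K_z$ define
\begin{equation}\label{pq}
p_\zeta=\kappa_\zeta+\max(a_\zeta,0),\qquad q_\zeta=\kappa_\zeta+\max(-a_\zeta,0),\qquad \zeta\in Z .
\end{equation}
Set $\tau_\zeta=a_\zeta^2+p_\zeta q_\zeta$ for $\zeta\in Z$, and $\tau_\zeta=|a_\zeta|^2$ for $\zeta\notin Z$. Then $0<\sum_\zeta\tau_\zeta<\infty$, so the set $C=\{\zeta:\tau_\zeta>0\}$ is nonempty and at most countable.

For each $\zeta\in C$ take a gamma variable $\gamma_\zeta$ with shape $\tau_\zeta$ and scale $1$, and a random point $\omega^\circ_\zeta\in\Omega$. The law of $\omega^\circ_\zeta$ is $\sigma_{a_\zeta}$ if $\zeta\notin Z$, and $\sigma_{p_\zeta,q_\zeta}$ if $\zeta\in Z$. All these variables are independent. We denote by $P_{z,\kappa}$ the law of the point $\omega\in\triangle$ given by
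\begin{equation}\label{Pzk}
\omega_\zeta=\frac{\gamma_\zeta}{\sum_{\eta\in C}\gamma_\eta}\;\omega^\circ_\zeta\quad(\zeta\in C),\qquad \omega_\zeta=0\quad(\zeta\notin C).
\end{equation}
In Section \ref{SIrr} we construct explicit unitary representations $\Pi_{z,\omega}$, $\omega\in\triangle$, of $S_\infty(G)\times S_\infty(G)$.

\begin{thm}\label{T2}
Let $G$ be a compact group and let $z\in L^2(G)$. The representations $\Pi_{z,\omega}$, $\omega\in\triangle$, are irreducible and pairwise inequivalent, the measures $P_{z,\kappa}$, $\kappa\in\mathcal K_z$, are pairwise singular, and
\begin{equation}\label{decomposition}
T_z\cong\bigoplus_{\kappa\in\mathcal K_z}\int_\triangle^{\oplus}\Pi_{z,\omega}\,dP_{z,\kappa}(\omega).
\end{equation}
The commutant of $T_z$ is the commutative von Neumann algebra $\bigoplus_\kappa L^\infty(\triangle,P_{z,\kappa})$. For $z\neq0$ the vector $\xi_z$ generates the summand $\kappa=0$. In particular, $\xi_z$ is cyclic if and only if $Z$ is empty.
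\end{thm}

\begin{Remarks}
\textbf{(a)} For central $z\neq 0$, the measure $P_{z,0}$ is the spectral measure of the character $\chi_z$. It was described for finite $G$ in \cite{StrahovFinite}. Theorem 10.3 of \cite{Strahov} describes it under the assumption that a Dirichlet density exists with respect to Lebesgue measure on the simplex indexed by $\wG$. Formula (\ref{Pzk}) requires no such assumption.\\
\textbf{(b)} If $Z$ is nonempty, there are infinitely many summands which $\chi_z$ does not detect. This happens for $z\equiv1$, for every finite linear combination of matrix coefficients of an infinite group $G$, and for every $z$ when $\wG$ is uncountable.
\end{Remarks}

\subsubsection{Equivalence, disjointness, and the type of the components}
\begin{thm}\label{T3}
Let $z,z'\in L^2(G)$, and let $A_\zeta$, $A'_\zeta$ be the corresponding operators (\ref{Azeta}). Suppose that for every $\zeta\in\wG$ either $A'_\zeta=A_\zeta$, or $A_\zeta$ and $A'_\zeta$ are complex conjugate scalars. Then $T_z$ and $T_{z'}$ are equivalent. In all other cases they are disjoint.
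\end{thm}

Write $z^*(g)=\overline{z(g^{-1})}$, and let $\mathcal M_{z,\omega}$ be the von Neumann algebra generated by $\Pi_{z,\omega}(S_\infty(G)\times\{e\})$. Below, ``almost every'' refers to each of the measures $P_{z,\kappa}$.

\begin{thm}\label{T4}
\textup{(a)} If $z$ is central, then $\Pi_{z,\omega}$ is the irreducible spherical representation associated with the extreme character of $S_\infty(G)$ indexed by $\omega$. If $z$ is not central, then $T_z$ and almost every $\Pi_{z,\omega}$ have no nonzero $\diag(S_\infty(G))$-invariant vectors.

\textup{(b)} If $z+z^*$ and the convolution $z*z^*$ are both central, then every $\mathcal M_{z,\omega}$ is a finite factor. Otherwise almost every $\mathcal M_{z,\omega}$ is the Araki--Woods factor of type $\mathrm{III}_1$.
\end{thm}

\begin{example}
Take $G=SU(2)$, $z(g)=g_{11}$, and $z'(g)=\frac{1+i}{2}\Tr g$. Only the two-dimensional representation $\zeta$ contributes, with $A_\zeta=\diag(1,0)$ and $A'_\zeta=\frac{1+i}{2}$. In both cases $a_\zeta=\frac{1+i}{2}$, so the $z$-measures and all the spectral measures coincide. Nevertheless $T_z$ and $T_{z'}$ are disjoint. The first gives factors of type $\mathrm{III}_1$, and the second gives finite factors.
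\end{example}

\subsubsection{Relation to earlier work}
For trivial $G$, Theorems \ref{T1}--\ref{T3} are due to Kerov, Olshanski, and Vershik \cite{KOV}. From Section 5 of that paper we borrow the idea of encoding the embeddings by data on the edges of the branching graph, and of reading off the blocks and the commutant from these data. We use their results on $\sigma_a$, $a\notin\Z$, as an input. We do not use their analysis of the integer points. It is replaced by a short computation with the density (\ref{density}), which has the form familiar from the Cauchy two-matrix model of Bertola, Gekhtman, and Szmigielski \cite{BGS}.

Our proof of Theorem \ref{T1} is a version of the Jucys factorization \cite{Jucys} of the generating function of permutations by their number of cycles. For Jucys--Murphy elements of wreath products see Pushkarev \cite{Pushkarev}, Wang \cite{Wang}, and Hora \cite{Hora}. Type III factor representations of infinite wreath products were obtained by Dudko and Nessonov \cite{DN} in a different way, from $S_\infty$-central states.

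\subsection{Organization of the paper}
\textbf{Section \ref{SNot}} fixes the notation and states the known facts we rely on. \textbf{Section \ref{SProj}} justifies the definition of $T_z$. In \textbf{Section \ref{SFourier}} we find the Fourier transform of $L_n$ and prove Theorem \ref{T1}. The representations $\Pi_{z,\omega}$ are built in \textbf{Section \ref{SIrr}}, and the measures $P_{z,\kappa}$ are studied in \textbf{Section \ref{SSpec}}. Theorem \ref{T2} is proved in \textbf{Section \ref{SDec}}, and Theorems \ref{T3} and \ref{T4} in \textbf{Section \ref{STensor}}.

\section{Notation}\label{SNot}
\subsection{Families of Young diagrams}
A \textit{box} is a triple $\Box=(\zeta,i,j)$, with color $\zeta\in\wG$, row $i\geq1$, column $j\geq1$, and content $c(\Box)=j-i$. We write
$$
V^\Box=V^\zeta,\quad d_\Box=d_\zeta,\quad A(\Box)=A_\zeta+c(\Box),\quad a(\Box)=a_\zeta+c(\Box).
$$
A box is called \textit{singular} if $a(\Box)=0$, or equivalently $A(\Box)=0$. Put $u(\Box)=A(\Box)/|a(\Box)|$ for nonsingular boxes, and $u(\Box)=1$ for singular ones. By (\ref{ac}),
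\begin{equation}\label{unit}
\tr\left(u(\Box)^*u(\Box)\right)=1 .
\end{equation}

A family $\Lambda$ is regarded as a set of $|\Lambda|$ boxes. We write $\Theta\nearrow\Lambda$ if $\Lambda$ consists of the family $\Theta$ and one more box, which is denoted by $\Lambda/\Theta$. Let $\dim(\Theta,\Lambda)$ be the number of chains $\Theta\nearrow\cdots\nearrow\Lambda$. Let $\Tab\Lambda$ be the set of chains from $\emptyset$ to $\Lambda$, and $\dim\Lambda$ its cardinality. Clearly $\dim(\Theta,\Lambda)\leq\dim\Lambda$. By the hook formula, $\dim\Lambda=|\Lambda|!/h(\Lambda)$, where $h(\Lambda)$ is the product of all hook lengths. The same notation is used for single diagrams. Finally, $d(\Lambda)=\prod_{\Box\in\Lambda}d_\Box$.

\subsection{The group $S_n(G)$ and its irreducible representations}
We identify $((g_1,\ldots,g_n),s)$ with the monomial matrix having the entry $g_i$ at the place $(i,s^{-1}(i))$. The group law is then matrix multiplication. The diagonal matrix with $g$ in position $i$ and $e$ in the other diagonal positions is denoted by $g^{(i)}$.

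Let $\Lambda\in\Y_n(\wG)$ and $n_\zeta=|\Lambda(\zeta)|$. The representation $(\pi^\Lambda,V^\Lambda)$ is induced from the representation of $\prod_\zeta S_{n_\zeta}(G)$ in
\begin{equation}\label{inducing}
\bigotimes_\zeta\left((V^\zeta)^{\otimes n_\zeta}\otimes V^{\Lambda(\zeta)}\right).
\end{equation}
Here $G^{n_\zeta}$ acts on $(V^\zeta)^{\otimes n_\zeta}$, while $S_{n_\zeta}$ permutes these factors and also acts in its irreducible module $V^{\Lambda(\zeta)}$. The $\pi^\Lambda$ form a complete list of irreducible representations \cite[Section 3]{HHH1}. For $|\Lambda|=n+1$, the restriction of $\pi^\Lambda$ to $S_n(G)$ is $\bigoplus_{\Theta\nearrow\Lambda}d_{\Lambda/\Theta}\,\pi^\Theta$ \cite[Section 1.3]{HHH2}. Countability of $\wG$ plays no role in these statements, because a finite-dimensional representation factors through $S_n(G')$ for a Lie quotient $G'$ of $G$.

Every irreducible constituent of $\pi^\Lambda|_{G^{n+1}}$ contains each factor $\pi^\zeta$ exactly $|\Lambda(\zeta)|$ times. Hence the last copy of $G$ acts on the multiplicity space of $\pi^\Theta$ by a multiple of $V^{\Lambda/\Theta}$, and by dimension it is a single copy. So, as an $S_n(G)\times G$-module,
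\begin{equation}\label{branching}
V^\Lambda=\bigoplus_{\Theta\nearrow\Lambda}V^\Theta\otimes V^{\Lambda/\Theta}.
\end{equation}
We fix these unitary identifications once and for all. For $F\in\End V^\Theta$ and $B\in\End V^{\Lambda/\Theta}$, we regard $F\otimes B$ as an operator in $V^\Lambda$ which vanishes on the other summands. Iterating (\ref{branching}), and labelling the tensor factors by boxes, we get
\begin{equation}\label{boxes}
V^\Lambda=\C^{\Tab\Lambda}\otimes\bigotimes_{\Box\in\Lambda}V^\Box,\qquad
\DIM\Lambda:=\dim V^\Lambda=\frac{|\Lambda|!\,d(\Lambda)}{h(\Lambda)} .
\end{equation}

\subsection{The Fourier transform and the algebras $\W_n$}
For $f\in L^2(S_n(G))$ put $\widehat f(\Lambda)=\int f(x)\pi^\Lambda(x)^*dx$. Then
\begin{equation}\label{Plancherel}
\|f\|^2=\sum_{\Lambda\in\Y_n(\wG)}\DIM\Lambda\;\Tr\bigl(\widehat f(\Lambda)^*\widehat f(\Lambda)\bigr).
\end{equation}
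The space $\HH_\Lambda$ is identified with $\End V^\Lambda$, and $(w_1,w_2)$ acts on it by
\begin{equation}\label{action}
F\longmapsto\pi^\Lambda(w_1)F\pi^\Lambda(w_2)^{-1}.
\end{equation}

Let $\W_n$ be the algebra of bounded families $(X(\Lambda))_{\Lambda\in\Y_n(\wG)}$, $X(\Lambda)\in\End V^\Lambda$. This is the group von Neumann algebra of $S_n(G)$, and every continuous unitary representation of this compact group extends uniquely to a normal representation of $\W_n$. The inclusion $\W_n\subset\W_{n+1}$ sends $X$ to the family $\sum_{\Theta\nearrow\Lambda}X(\Theta)\otimes1$.

We write a representation of $S_\infty(G)\times S_\infty(G)$ as $\xi\mapsto w_1\xi w_2^{-1}$. Its space is then a $\W_n$-bimodule for each $n$, and intertwining operators are bimodule maps.

\subsection{Schur functions on the Thoma simplex}
For $\omega=(\alpha,\beta,\delta)\in\widetilde\Omega$, let $s_\lambda(\omega)\geq0$ be the value of the Schur function when the first power sum is specialized to $\delta$, and the $k$th one, $k\geq2$, to $\sum_i(\alpha_i^k+(-1)^{k-1}\beta_i^k)$. It is homogeneous of degree $|\lambda|$. We use four known facts.

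\smallskip
\textbf{(F1)} (Vershik and Kerov \cite{VK}; see also \cite{BOBook}.) Let $\omega\in\Omega$, and let $\lambda$ be a random diagram with $n$ boxes and with law $\dim\lambda\,s_\lambda(\omega)$. As $n\to\infty$, we have in probability $\lambda_i/n\to\alpha_i$, $\lambda'_i/n\to\beta_i$, and $\dim(\mu,\lambda)/\dim\lambda\to s_\mu(\omega)$ for every diagram $\mu$.

\smallskip
\textbf{(F2)} (Berele and Regev \cite{BR}; see also \cite[I.3, Example 23]{Macdonald}.) Let $\Y(p,q)$ be the set of diagrams which contain the rectangle $(q^p)$ but not the box $(p+1,q+1)$. For $\lambda\in\Y(p,q)$ put $\lambda^+=(\lambda_i-q)_{i\leq p}$ and $\lambda^-=(\lambda'_j-p)_{j\leq q}$. On $\Omega(p,q)$ we have
$$
s_\lambda(\omega)=s_{\lambda^+}(\alpha_1,\ldots,\alpha_p)\,s_{\lambda^-}(\beta_1,\ldots,\beta_q)\prod_{i\leq p}\prod_{j\leq q}(\alpha_i+\beta_j).
$$
If $\lambda$ contains the box $(p+1,q+1)$, then $s_\lambda$ vanishes on $\Omega(p,q)$.

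\smallskip
\textbf{(F3)} If $\omega\in\Omega$ lies in none of the faces $\Omega(p,q)$, then $s_\lambda(\omega)>0$ for all $\lambda$. Indeed, $s_\lambda(\omega)$ is at least as large as each of $s_\lambda(\alpha)$, $s_{\lambda'}(\beta)$, and $(1-\sum_i(\alpha_i+\beta_i))^{|\lambda|}/h(\lambda)$, and one of these is positive.

\smallskip
\textbf{(F4)} (Kerov, Olshanski, and Vershik \cite[Sections 0.3, 0.4, 4, and 8]{KOV}.) For $a\in\C\setminus\Z$ there is a unique probability measure $\sigma_a$ on $\Omega$ such that, for all $\lambda$,
\begin{equation}\label{sigmaa}
(|a|^2)_{|\lambda|}\int_\Omega s_\lambda\,d\sigma_a=\frac{1}{h(\lambda)}\prod_{\Box\in\lambda}|a+c(\Box)|^2 .
\end{equation}
Every face $\Omega(p,q)$ is $\sigma_a$-null. The measures $\sigma_a$ and $\sigma_b$ are mutually singular unless $b\in\{a,\bar a\}$.

\section{The canonical projection and the embeddings $L_n$}\label{SProj}
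In matrix form, the canonical projection of \cite{StrahovFinite,Strahov} is
$$
\left(p_{n,n+1}(x)\right)_{ij}=x_{ij}+x_{i,n+1}x_{n+1,j},\qquad 1\leq i,j\leq n,
$$
where at most one of the two terms is nonzero. This formula shows that $p_{n,n+1}$ commutes with left and right multiplication by $S_n(G)$. The function $\theta_z$ depends only on the entry $x_{n+1,n+1}$, so it is invariant under these multiplications. Hence $L_n$ is equivariant.

For $i\neq j$ and $g\in G$ consider the involution
$$
r_{ij}(g)=g^{(i)}(g^{-1})^{(j)}(i\,j)=(i\,j)(g^{-1})^{(i)}g^{(j)} .
$$
The fiber of $p_{n,n+1}$ over the identity consists of the elements $g^{(n+1)}$ and $r_{j,n+1}(g)$, $j\leq n$. The map $(y,g)\mapsto yr_{j,n+1}(g)$ is a bijection from $S_n(G)\times G$ onto the set where $s(j)=n+1$. By the invariance of Haar measure, it carries the product measure to the normalized restriction of Haar measure. The same holds for $(y,g)\mapsto yg^{(n+1)}$ and the set where $s(n+1)=n+1$. Each of these $n+1$ sets has measure $1/(n+1)$, so for integrable $\Phi$
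\begin{multline}\label{Haar}
\int_{S_{n+1}(G)}\Phi(x)\,dx\\
=\frac1{n+1}\int_{S_n(G)}\int_G\Bigl(\Phi(yg^{(n+1)})+\sum_{j=1}^n\Phi(yr_{j,n+1}(g))\Bigr)dg\,dy .
\end{multline}
Taking $\Phi=|L_nf|^2$ shows that $L_n$ is an isometry. Thus $T_z$ is well defined.

Induction on $n$ shows that $\xi_z$ is represented in $L^2(S_n(G))$ by
$$
F_z^{(n)}(x)=\sqrt{\frac{n!}{(I)_n}}\;\prod z\left((x^l)_{ii}\right).
$$
The product is over the cycles of $s$, with $l$ the length of the cycle and $i$ its smallest element. Suppose that $z$ is continuous, central, and nowhere zero. By \cite[Section 6]{Strahov}, multiplication by $F_z^{(n)}$ identifies the $L^2$-space of the Ewens measure on $S_n(G)$ with the biregular representation. Since $F_z^{(n+1)}\cdot(f\circ p_{n,n+1})=L_n(F_z^{(n)}f)$, the natural inclusions of these spaces become the maps $L_n$. So in this case our $T_z$ is the representation of \cite{Strahov}, and $\xi_z$ corresponds to the constant function $1$.

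\section{Proof of Theorem \ref{T1}}\label{SFourier}
\subsection{The Fourier transform of $L_n$}
\begin{prop}\label{PJM}
For $\Lambda\in\Y_n(\wG)$ we have
$$
\sum_{i<j\leq n}\int_G\pi^\Lambda(r_{ij}(g))\,dg=\Bigl(\sum_{\Box\in\Lambda}\frac{c(\Box)}{d_\Box}\Bigr)\cdot1 .
$$
\end{prop}
\begin{proof}
We have $r_{ij}(g)=r_{ji}(g^{-1})$, and conjugation by $(h_1,\ldots,h_n)\in G^n$ sends $r_{ij}(g)$ to $r_{ij}(h_igh_j^{-1})$. So the left-hand side commutes with $\pi^\Lambda$ and is a scalar. We evaluate it on the subspace (\ref{inducing}) of $V^\Lambda$.

By Schur orthogonality, $\int_G\pi^\zeta(g^{-1})\otimes\pi^\eta(g)\,dg$ is zero for $\zeta\neq\eta$, and is $d_\zeta^{-1}$ times the flip of the two factors for $\zeta=\eta$. Thus the term $(i,j)$ vanishes on (\ref{inducing}) if the positions $i,j$ have different colors. If both have color $\zeta$, this flip cancels the one produced by $(i\,j)$. What remains is $d_\zeta^{-1}$ times the action of $(i\,j)$ on $V^{\Lambda(\zeta)}$ alone. The sum of all transpositions acts on $V^{\Lambda(\zeta)}$ by the sum of the contents of $\Lambda(\zeta)$, and the formula follows.
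\end{proof}

\begin{prop}\label{PFourier}
For $f\in L^2(S_n(G))$ and $\Lambda\in\Y_{n+1}(\wG)$,
\begin{equation}\label{FL}
\widehat{L_nf}(\Lambda)=\frac{1}{\sqrt{(n+1)(I+n)}}\sum_{\Theta\nearrow\Lambda}\widehat f(\Theta)\otimes\frac{A(\Lambda/\Theta)}{d_{\Lambda/\Theta}} .
\end{equation}
\end{prop}
\begin{proof}
By (\ref{Ln}) and (\ref{Haar}), the operator $\sqrt{(n+1)(I+n)}\,\widehat{L_nf}(\Lambda)$ equals
$$
\Bigl[\int_Gz(g)\pi^\Lambda(g^{(n+1)})^*dg+\sum_{j=1}^n\int_G\pi^\Lambda(r_{j,n+1}(g))\,dg\Bigr]
\int f(y)\pi^\Lambda(y)^*dy .
$$
Consider the summand $V^\Theta\otimes V^\Box$ of (\ref{branching}), where $\Box$ has color $\zeta$. The last integral acts on it as $\widehat f(\Theta)\otimes1$, and the first one as $1\otimes A_\zeta/d_\zeta$. The sum over $j$ is the difference of the operators of Proposition \ref{PJM} for $n+1$ and for $n$. Therefore it acts as the scalar $c(\Box)/d_\zeta$.
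\end{proof}

\subsection{The formula for the $z$-measures}
Starting from $n=0$ and iterating (\ref{FL}), we find, in terms of (\ref{boxes}),
$$
\widehat{F_z^{(n)}}(\Lambda)=\frac{1}{d(\Lambda)\sqrt{n!\,(I)_n}}\;1\otimes\bigotimes_{\Box\in\Lambda}A(\Box).
$$
By (\ref{Plancherel}),
$$
M_z^{(n)}(\Lambda)=\frac{(\DIM\Lambda)^2}{d(\Lambda)^2\,n!\,(I)_n}\prod_{\Box\in\Lambda}\tr\left(A(\Box)^*A(\Box)\right).
$$
Since $\DIM\Lambda=n!\,d(\Lambda)/h(\Lambda)$, this is (\ref{Mz}), and Theorem \ref{T1} follows.\qed

\smallskip
The same computation and (\ref{action}) give, for $x\in S_n(G)$,
\begin{equation}\label{chiz}
\chi_z(x)=\sum_{\Lambda\in\Y_n(\wG)}\frac{M_z^{(n)}(\Lambda)}{\DIM\Lambda}
\Tr\Bigl[\pi^\Lambda(x)\Bigl(1\otimes\bigotimes_{\Box\in\Lambda}u(\Box)u(\Box)^*\Bigr)\Bigr].
\end{equation}
For central $z$ we have $u(\Box)u(\Box)^*=1$, and the trace is the character of $\pi^\Lambda$.

\section{The irreducible representations $\Pi_{z,\omega}$}\label{SIrr}
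\subsection{Definition of $\Pi_{z,\omega}$}
For $\omega\in\triangle$ put $s_\Lambda(\omega)=\prod_\zeta s_{\Lambda(\zeta)}(\omega_\zeta)$. The Pieri rule and the condition $\sum_\zeta\delta_\zeta=1$ give
\begin{equation}\label{harmonic}
s_\Theta(\omega)=\sum_{\Lambda:\,\Theta\nearrow\Lambda}s_\Lambda(\omega).
\end{equation}
Let $H_n(\omega)$ be the Hilbert direct sum of the spaces $\End V^\Lambda$ over the countably many $\Lambda\in\Y_n(\wG)$ with $s_\Lambda(\omega)>0$. The vector defined by $F\in\End V^\Lambda$ is denoted by $[F]_\omega$, and its norm is given by
\begin{equation}\label{norm}
\|[F]_\omega\|^2=\frac{s_\Lambda(\omega)}{d(\Lambda)}\Tr(F^*F).
\end{equation}
If $s_\Lambda(\omega)=0$, we set $[F]_\omega=0$. The group $S_n(G)\times S_n(G)$ acts in $H_n(\omega)$ by (\ref{action}). We embed $H_n(\omega)$ in $H_{n+1}(\omega)$ by the identification
\begin{equation}\label{embedding}
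[F]_\omega=\sum_{\Lambda:\,\Theta\nearrow\Lambda}\left[F\otimes u(\Lambda/\Theta)\right]_\omega,\qquad F\in\End V^\Theta .
\end{equation}
By (\ref{branching}) this map is equivariant, and different $\Theta$ have orthogonal images. It is isometric by (\ref{unit}) and (\ref{harmonic}).

\begin{defn}
The representation $\Pi_{z,\omega}$ is the inductive limit of the representations in $H_n(\omega)$ under (\ref{embedding}). Its space is denoted by $H(\omega)$, and the unit vector $[1]_\omega\in H_0(\omega)$ by $\eta_\omega$.
\end{defn}

\subsection{Irreducibility}
By (\ref{harmonic}), $\dim\Lambda\,s_\Lambda(\omega)$ is a probability measure on $\Y_n(\wG)$. Denote the expectation by $\mathbb E_n$. If $t$ is one of the coordinate functions $\alpha_{\zeta,i}$, $\beta_{\zeta,i}$, $\delta_\zeta$ on $\triangle$, let $t^{(n)}(\Lambda)$ be $\Lambda(\zeta)_i/n$, $\Lambda(\zeta)'_i/n$, $|\Lambda(\zeta)|/n$, respectively. We also regard $t^{(n)}$ as a central element of $\W_n$, of norm at most $1$.

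\begin{prop}\label{PLLN}
For every coordinate $t$ and every family $\Theta$, as $n\to\infty$,
$$
\mathbb E_n\left|t^{(n)}(\Lambda)-t(\omega)\right|^2\to0,\qquad
\mathbb E_n\Bigl|\frac{\dim(\Theta,\Lambda)}{\dim\Lambda}-s_\Theta(\omega)\Bigr|\to0 .
$$
\end{prop}
\begin{proof}
The sizes $n_\zeta=|\Lambda(\zeta)|$ have the multinomial distribution with probabilities $\delta_\zeta$, so $n_\zeta/n\to\delta_\zeta$ in probability. If $\delta_\zeta=0$, then $\Lambda(\zeta)$ is empty. Given the sizes, the other diagrams are independent and are distributed as in (F1), with parameters $\omega_\zeta/\delta_\zeta$. Writing $n^{\downarrow m}=n(n-1)\cdots(n-m+1)$, we have
$$
\frac{\dim(\Theta,\Lambda)}{\dim\Lambda}=\frac{1}{n^{\downarrow|\Theta|}}\prod_{\zeta:\,\Theta(\zeta)\neq\emptyset}
n_\zeta^{\downarrow|\Theta(\zeta)|}\,\frac{\dim(\Theta(\zeta),\Lambda(\zeta))}{\dim\Lambda(\zeta)} .
$$
Now (F1) gives both convergences in probability, and all the variables lie in $[0,1]$.
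\end{proof}

\begin{prop}\label{PIrr}
The representation $\Pi_{z,\omega}$ is irreducible. The left action of $t^{(n)}$ in $H(\omega)$ converges strongly to the scalar $t(\omega)$. In particular, different $\omega$ give inequivalent representations.
\end{prop}
\begin{proof}
Let $Y$ commute with $\Pi_{z,\omega}$. The summands $\End V^\Lambda$ of $H_n(\omega)$ are irreducible and pairwise inequivalent. So the compression of $Y$ to $H_n(\omega)$ acts on them by scalars $y(\Lambda)$, with $|y(\Lambda)|\leq\|Y\|$.

Let $s_\Theta(\omega)>0$ and $n\geq|\Theta|$. Take $F\in\End V^\Theta$ with $\Tr(F^*F)=d(\Theta)$. By (\ref{embedding}), the component of $[F]_\omega$ in the summand $\End V^\Lambda$ of $H_n(\omega)$ has squared norm $\dim(\Theta,\Lambda)s_\Lambda(\omega)$. Computing $\langle Y[F]_\omega,[F]_\omega\rangle$ at the levels $|\Theta|$ and $n$, we get
$$
y(\Theta)s_\Theta(\omega)=\mathbb E_n\Bigl[y(\Lambda)\frac{\dim(\Theta,\Lambda)}{\dim\Lambda}\Bigr].
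$$
For $\Theta=\emptyset$ this says that $\mathbb E_n[y(\Lambda)]=y(\emptyset)$. For general $\Theta$, Proposition \ref{PLLN} then shows that the right-hand side tends to $y(\emptyset)s_\Theta(\omega)$. Hence $y$ is constant, and $Y$ is a scalar.

For the same vectors,
$$
\|(t^{(n)}-t(\omega))[F]_\omega\|^2\leq\mathbb E_n|t^{(n)}(\Lambda)-t(\omega)|^2\to0 .
$$
These vectors span a dense subspace, which proves the second assertion.
\end{proof}

\section{The spectral measures $P_{z,\kappa}$}\label{SSpec}
\subsection{An integral over the face $\Omega(p,q)$}
For $a\in\C$ and a Young diagram $\lambda$ set
$$
\psi_a(\lambda)=\frac1{h(\lambda)}\prod_{\Box\in\lambda:\;a+c(\Box)\neq0}|a+c(\Box)|^2 .
$$

\begin{prop}\label{PCauchy}
Let $(p,q)\neq(0,0)$, $a=p-q$, and $\rho=(q^p)$. The function (\ref{density}) is integrable on $\Omega(p,q)$, and for $\lambda\in\Y(p,q)$
\begin{equation}\label{faceintegral}
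(a^2+pq)_{|\lambda|-pq}\int_{\Omega(p,q)}\frac{s_\lambda}{s_\rho}\,d\sigma_{p,q}=\frac{\psi_a(\lambda)}{\psi_a(\rho)} .
\end{equation}
\end{prop}
\begin{proof}
Transposing the diagrams if necessary, we may assume that $p\geq q$. Put $k_i=\lambda_i^++p-i$ for $i\leq p$, and $l_j=\lambda_j^-+q-j$ for $j\leq q$. Write $\van(x)=\prod_{i<j}(x_i-x_j)$, and consider
$$
J(\lambda)=\int s_{\lambda^+}(x)s_{\lambda^-}(y)\frac{\van(x)^2\van(y)^2}{\prod_{i,j}(x_i+y_j)}\,e^{-\sum x_i-\sum y_j}dx\,dy,
$$
taken over $x_1>\ldots>x_p>0$ and $y_1>\ldots>y_q>0$. The Cauchy determinant, with $p-q$ of its variables sent to infinity, gives
\begin{equation}\label{CV}
\begin{split}
K(x,y)&:=\frac{\van(x)\van(y)}{\prod_{i,j}(x_i+y_j)}\\
&=\varepsilon\det\Bigl[\frac1{x_i+y_1},\ldots,\frac1{x_i+y_q},1,x_i,\ldots,x_i^{p-q-1}\Bigr]_{i=1}^p,
\end{split}
\end{equation}
where the sign $\varepsilon$ depends only on $p$ and $q$. We have $s_{\lambda^+}(x)\van(x)=\det[x_i^{k_m}]$, and similarly for $y$. Since $K$ is skew-symmetric in $x$ and in $y$,
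$$
J(\lambda)=\int_{\R_{>0}^{p+q}}K(x,y)\prod_ix_i^{k_i}e^{-x_i}\prod_jy_j^{l_j}e^{-y_j}\,dx\,dy .
$$
Expand the determinant (\ref{CV}). Each term is absolutely integrable, and its integral is a product of factors
$$
\int_0^\infty\!\!\int_0^\infty\frac{x^ky^le^{-x-y}}{x+y}\,dx\,dy=\frac{k!\,l!}{k+l+1},\qquad
\int_0^\infty x^{k+m}e^{-x}dx=k!\,(k+1)_m .
$$
As $(k+1)_m$ is a monic polynomial of degree $m$ in $k$, column operations bring the result back to the form (\ref{CV}), with $x_i=k_i$ and $y_j=l_j+1$. Thus
\begin{equation}\label{J}
J(\lambda)=\frac{\van(k)\van(l)\prod_ik_i!\prod_jl_j!}{\prod_{i,j}(k_i+l_j+1)} .
\end{equation}

We compare this with $\psi_a(\lambda)$. The box $(i,j)$ of $\rho$ has hook length $k_i+l_j+1$ in $\lambda$. The remaining hook lengths are those of $\lambda^+$ and $\lambda^-$. Hence
$$
h(\lambda)=\frac{\prod_ik_i!}{\van(k)}\,\frac{\prod_jl_j!}{\van(l)}\,\prod_{i,j}(k_i+l_j+1).
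$$
The product of $|a+c(\Box)|$ over the boxes $(i,j)\in\lambda$ with fixed $i\leq p$ and with $j>q$ is $k_i!/(p-i)!$. For fixed $j\leq q$ and $i>p$ it is $l_j!/(q-j)!$. Therefore $\psi_a(\lambda)/J(\lambda)$ does not depend on $\lambda\in\Y(p,q)$.

Finally, substitute $(x,y)=r(\alpha,\beta)$ with $(\alpha,\beta)\in\Omega(p,q)$ in the definition of $J(\lambda)$. Since
$$
p(p-1)+q(q-1)-pq+p+q=a^2+pq,
$$
the integral over $r$ gives $\Gamma(a^2+pq+|\lambda^+|+|\lambda^-|)$. For $\lambda=\rho$ this proves the integrability of (\ref{density}). By (F2), $s_{\lambda^+}(\alpha)s_{\lambda^-}(\beta)=s_\lambda/s_\rho$. So the left-hand side of (\ref{faceintegral}) is $J(\lambda)/J(\rho)$, which equals the right-hand side.
\end{proof}

\subsection{Blocks of the branching graph}
Singular boxes occur only in the colors $\zeta\in Z$, where they fill the diagonal $i-j=a_\zeta$. For $\kappa\in\mathcal K_z$, let $\Y^\kappa$ be the set of families having exactly $\kappa_\zeta$ singular boxes of color $\zeta$ for each $\zeta\in Z$. By (\ref{pq}), this condition means that $\Lambda(\zeta)\in\Y(p_\zeta,q_\zeta)$ for all $\zeta\in Z$. In particular, the families in $\Y^\kappa$ use only colors from the countable set $C$ of Section \ref{SSdec}.

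The smallest element $R$ of $\Y^\kappa$ consists of the rectangles $(q_\zeta^{p_\zeta})$, $\zeta\in Z$. Note that $\sum_\zeta\tau_\zeta=I+|R|$. By (F2), $s_R(\omega)>0$ for $P_{z,\kappa}$-almost every $\omega$. For $\Lambda\in\Y^\kappa$ set
$$
\varphi(\Lambda)=\frac{1}{\Gamma(I+|\Lambda|)}\prod_\zeta\psi_{a_\zeta}(\Lambda(\zeta)) .
$$

\begin{prop}\label{PMoments}
For every $\Lambda\in\Y^\kappa$,
$$
\int_\triangle\frac{s_\Lambda(\omega)}{s_R(\omega)}\,dP_{z,\kappa}(\omega)=\frac{\varphi(\Lambda)}{\varphi(R)} .
$$
\end{prop}
\begin{proof}
Put $m_\zeta=|\Lambda(\zeta)|-|R(\zeta)|$. By homogeneity and independence, the integral equals
$$
\mathbb E\Bigl[\prod_{\zeta\in C}\delta_\zeta^{m_\zeta}\Bigr]\;\prod_{\zeta\in C}
\mathbb E\,\frac{s_{\Lambda(\zeta)}(\omega_\zeta^\circ)}{s_{R(\zeta)}(\omega_\zeta^\circ)} .
$$
Only finitely many $m_\zeta$ are nonzero, and the sum of the remaining $\gamma_\zeta$, if there are any, is again a gamma variable. So the first factor is a moment of a finite-dimensional Dirichlet distribution, equal to $\prod_\zeta(\tau_\zeta)_{m_\zeta}/(I+|R|)_{|\Lambda|-|R|}$. It remains to apply (\ref{sigmaa}) for $\zeta\notin Z$, and (\ref{faceintegral}) for $\zeta\in Z\cap C$.
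\end{proof}

\begin{prop}\label{PSing}
Let $z,z'\in L^2(G)$, $\kappa\in\mathcal K_z$, and $\kappa'\in\mathcal K_{z'}$. The measures $P_{z,\kappa}$ and $P_{z',\kappa'}$ are mutually singular unless $a_\zeta=a'_\zeta$ for all $\zeta$ and $\kappa=\kappa'$.
\end{prop}
\begin{proof}
Fix $\zeta$. Map $\omega$ to $\omega_\zeta/\delta_\zeta\in\Omega$, or to an extra point if $\delta_\zeta=0$. The image of $P_{z,\kappa}$ is $\sigma_{a_\zeta}$ for $\zeta\notin Z$ and $\sigma_{p_\zeta,q_\zeta}$ for $\zeta\in Z$, where $\sigma_{0,0}$ means the unit mass at the extra point. The measure $\sigma_{p,q}$ is concentrated on the points of $\Omega(p,q)$ with exactly $p$ nonzero $\alpha_i$ and exactly $q$ nonzero $\beta_j$. Together with (F4), this shows that all the measures $\sigma_{p,q}$ and $\sigma_a$, where $a\notin\Z$ and $\operatorname{Im}a\geq0$, are pairwise singular. The pair $(p_\zeta,q_\zeta)$ determines $a_\zeta$ and $\kappa_\zeta$, and the claim follows.
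\end{proof}

\section{Proof of Theorem \ref{T2}}\label{SDec}
By Proposition \ref{PFourier}, $L_n$ maps $\HH_\Theta$ into the sum of those $\HH_\Lambda$ for which $\Lambda/\Theta$ is a nonsingular box. Therefore
$$
T_z=\bigoplus_{\kappa\in\mathcal K_z}T_{z,\kappa},
$$
where $T_{z,\kappa}$ is the inductive limit of the spaces $\bigoplus_{\Lambda\in\Y^\kappa,\,|\Lambda|=n}\HH_\Lambda$. Fix $\kappa$, and write $P=P_{z,\kappa}$.

\subsection{The direct integral and its commutant}
The measure $P$ is carried by the standard Borel space $\triangle_C=\{\omega:\sum_{\zeta\in C}\delta_\zeta=1\}$. Consider the vector fields $\omega\mapsto[F]_\omega$, where $F$ runs over the matrix units of the algebras $\End V^\Lambda$ with all colors of $\Lambda$ in $C$. They form a countable family which is total in each fiber. By (\ref{norm}) and (\ref{embedding}), their inner products are Borel functions. So they define a direct integral
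$$
\widetilde T_{z,\kappa}=\int_{\triangle_C}^\oplus\Pi_{z,\omega}\,dP(\omega).
$$
Its space is the closure of the increasing union of the subspaces $\bigoplus_{|\Lambda|=n}L^2(s_\Lambda\,dP)\otimes\End V^\Lambda$. On the $n$th subspace $\W_n$ acts by multiplication in the second factor. In particular, the algebras $\W_n$ act fiberwise.

\begin{prop}\label{PComm}
The commutant of $\widetilde T_{z,\kappa}$ is $L^\infty(P)$. If $P_{z,\kappa}$ and $P_{z',\kappa'}$ are mutually singular, then $\widetilde T_{z,\kappa}$ and $\widetilde T_{z',\kappa'}$ are disjoint.
\end{prop}
\begin{proof}
By Proposition \ref{PIrr} and dominated convergence, the left action of $t^{(n)}$ converges strongly to multiplication by the coordinate $t$. So an intertwining operator $Y$ from $\widetilde T_{z,\kappa}$ to $\widetilde T_{z',\kappa'}$ commutes with multiplication by the coordinates. It then commutes with multiplication by every bounded Borel function on $\triangle_{C\cup C'}$. If the measures are singular, a suitable indicator function gives $Y=0$.

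If $Y$ belongs to the commutant of $\widetilde T_{z,\kappa}$, then it commutes with $L^\infty(P)$, and so $Y=\int^\oplus Y(\omega)\,dP$. For almost every $\omega$, the operator $Y(\omega)$ commutes with the left and right actions of the countably many matrix units above. Hence it commutes with $\Pi_{z,\omega}$, and is a scalar by Proposition \ref{PIrr}.
\end{proof}

\subsection{The unitary equivalence}
For $\Lambda\in\Y^\kappa$ with $|\Lambda|=n$, set
$$
b(\Lambda)=d(\Lambda)\sqrt{n!\,\Gamma(I+n)}\prod_{\Box\in\Lambda:\;a(\Box)\neq0}|a(\Box)|^{-1}.
$$
By (\ref{boxes}), $b(\Lambda)^2\varphi(\Lambda)=d(\Lambda)\DIM\Lambda$. For $f\in\HH_\Lambda$ define
\begin{equation}\label{U}
(Uf)(\omega)=b(\Lambda)\sqrt{\frac{\varphi(R)}{s_R(\omega)}}\;[\widehat f(\Lambda)]_\omega .
\end{equation}
By (\ref{norm}), Proposition \ref{PMoments}, and (\ref{Plancherel}),
$$
\int\|(Uf)(\omega)\|^2dP(\omega)=\frac{b(\Lambda)^2\varphi(\Lambda)}{d(\Lambda)}\Tr\bigl(\widehat f(\Lambda)^*\widehat f(\Lambda)\bigr)=\|f\|^2 .
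$$
Different $\Lambda$ of the same size give orthogonal fields. So at each level $U$ is an equivariant isometry.

Let us check that $UL_nf=Uf$ for $f\in\HH_\Theta$, where $\Theta\in\Y^\kappa$ and $|\Theta|=n$. If $\Box=\Lambda/\Theta$ is nonsingular, then
$$
\frac{b(\Lambda)}{b(\Theta)}=\frac{d_\Box\sqrt{(n+1)(I+n)}}{|a(\Box)|},
$$
and (\ref{FL}) becomes
$$
b(\Lambda)\widehat{L_nf}(\Lambda)=b(\Theta)\,\widehat f(\Theta)\otimes u(\Box).
$$
This is the corresponding term of (\ref{embedding}). If $\Box$ is singular, then $\Box=(\zeta,p_\zeta+1,q_\zeta+1)$ for some $\zeta\in Z$. In that case $s_\Lambda$ vanishes on $\triangle_C$ if $\zeta\notin C$, and vanishes $P$-almost everywhere by (F2) if $\zeta\in C$. So, outside one null set, the singular boxes contribute nothing to (\ref{embedding}). Thus $U$ extends to an isometry which intertwines $T_{z,\kappa}$ with $\widetilde T_{z,\kappa}$.

By Proposition \ref{PComm}, the projection onto the range of $U$ is multiplication by an indicator function. For a nonzero $f\in\HH_R$, formula (\ref{U}) shows that $(Uf)(\omega)\neq0$ almost everywhere. So the indicator equals $1$, and $U$ is unitary. The same argument, applied to the subrepresentation generated by $Uf$, shows that $f$ is cyclic in $T_{z,\kappa}$. For $\kappa=0$ we have $R=\emptyset$, and we may take $f=\xi_z$.

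This proves (\ref{decomposition}) and the assertions about $\xi_z$. By Propositions \ref{PSing} and \ref{PComm}, the summands are pairwise disjoint, which gives the commutant of $T_z$. The assertions about $\Pi_{z,\omega}$ are in Proposition \ref{PIrr}.\qed

\section{Infinite tensor products and the proofs of Theorems \ref{T3} and \ref{T4}}\label{STensor}
\subsection{A factorization of $H(\omega)$}
Fix $\omega\in\triangle$, and let $\mathcal D$ be the union of all families $\Lambda$ with $s_\Lambda(\omega)>0$. This is a countable set of boxes. Equip $\End V^\Box$ with the inner product $\tr(Y^*X)$. Form the tensor product of these Hilbert spaces with respect to the unit vectors $u(\Box)$:
$$
\mathcal E=\bigotimes_{\Box\in\mathcal D}\left(\End V^\Box,\,u(\Box)\right).
$$

Let $\W_n^0\subset\W_n$ consist of the families which act only on the factors $\C^{\Tab\Lambda}$ in (\ref{boxes}). Then $\W_n^0\subset\W_{n+1}^0$. By (\ref{harmonic}), the formula $X\mapsto\sum_\Lambda s_\Lambda(\omega)\Tr_{\C^{\Tab\Lambda}}X(\Lambda)$ defines a tracial state on $\bigcup_n\W_n^0$. Let $H^0$ be its GNS space, with cyclic vector $\eta^0$. Let $\mathcal N$ be the finite von Neumann algebra generated by the left action in $H^0$.

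For a box $\Box$ and $B\in\End V^\Box$, define $B_\Box^{(n)}\in\W_n$ as follows. If $\Box\in\Lambda$, it acts by $B$ on the factor $V^\Box$ of $V^\Lambda$. If $\Box\notin\Lambda$, it is zero on $V^\Lambda$.

\begin{prop}\label{PTensor}
There is a unitary isomorphism $H(\omega)\cong H^0\otimes\mathcal E$ with the following properties. For $\Box\in\mathcal D$, the left (right) action of $B_\Box^{(n)}$ converges strongly to left (right) multiplication by $B$ in the factor of $\mathcal E$ labelled by $\Box$. Moreover, $\mathcal M_{z,\omega}=\mathcal N\mathbin{\overline\otimes}\mathcal R$, where $\mathcal R$ is generated by the left multiplications in all the factors of $\mathcal E$.
\end{prop}
\begin{proof}
The projections $1_\Box^{(n)}$ are central in $\W_n$ and increase with $n$. So the strong limit of their left actions commutes with $\Pi_{z,\omega}$. By irreducibility, it equals $1$ for $\Box\in\mathcal D$, and it is $0$ otherwise. Applying it to $\eta_\omega$, we obtain
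$$
\sum_{|\Lambda|=n,\;\Box\notin\Lambda}\dim\Lambda\,s_\Lambda(\omega)\to0,\qquad\Box\in\mathcal D .
$$
The sum is also $\|(1-1_\Box^{(n)})\eta^0\|^2$. By centrality, the left and right actions of $1_\Box^{(n)}$ in $H^0$ therefore tend strongly to $1$.

For $s_\Lambda(\omega)>0$, $F\in\End\C^{\Tab\Lambda}$, and $X_\Box\in\End V^\Box$, consider the map
$$
\Bigl[F\otimes\bigotimes_{\Box\in\Lambda}X_\Box\Bigr]_\omega\longmapsto
F\eta^0\otimes\bigotimes_{\Box\in\Lambda}X_\Box\otimes\bigotimes_{\Box\in\mathcal D\setminus\Lambda}u(\Box).
$$
It is isometric by (\ref{norm}) and is compatible with (\ref{embedding}). For each finite set $E\subset\mathcal D$, the previous paragraph shows that the vectors $F\eta^0$ with $\Lambda\supset E$ span a dense subspace of $H^0$. So the map is onto.

Under this isomorphism $\W_n^0$ acts on the factor $H^0$ only. On either side, $B_\Box^{(n)}$ acts as the tensor product of $1_\Box^{(n)}$ with multiplication by $B$ in the factor $\Box$. This gives the strong limits. Since $\W_n$ is generated by $\W_n^0$ and the elements $B_\Box^{(n)}$, the formula for $\mathcal M_{z,\omega}$ follows.
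\end{proof}

We denote the strong limits by $\xi\mapsto B_\Box\xi$ and $\xi\mapsto\xi B_\Box$; they vanish for $\Box\notin\mathcal D$. By Theorem \ref{T2} and dominated convergence, these limits exist in $T_z$ as well. The elements $B_\Box^{(n)}$ do not depend on $z$, so the limits commute with every operator intertwining $T_z$ with $T_{z'}$.

\begin{prop}\label{PWeak}
Let $\zeta\notin Z$ and $c\in\Z$. Put $\Box_m=(\zeta,m,m+c)$ and $u=(A_\zeta+c)/|a_\zeta+c|$. In $T_z$, and in almost every $\Pi_{z,\omega}$, the operators $\xi\mapsto B_{\Box_m}\xi B'_{\Box_m}$ converge weakly to the scalar $\tr(u^*BuB')$ as $m\to\infty$, for all $B,B'\in\End V^\zeta$.
\end{prop}
\begin{proof}
By (F3) and (F4), for almost every $\omega$ the set $\mathcal D$ contains all boxes of color $\zeta$. All the boxes $\Box_m$ have the same reference vector $u(\Box_m)=u$. Take two vectors of $H^0\otimes\mathcal E$ which differ from the reference vectors in only finitely many factors. For large $m$, the matrix element of our operator between them is $\tr(u^*BuB')$ times their inner product. The operators are uniformly bounded, so the claim holds in $\Pi_{z,\omega}$. Dominated convergence gives it in $T_z$.
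\end{proof}

\subsection{Proof of Theorem \ref{T3}}
Suppose that the condition of the theorem holds. Then $I=I'$, and $A'(\Box)=\epsilon(\Box)A(\Box)$ for some numbers $\epsilon(\Box)$ of modulus $1$. Let $E_n$ act on $\HH_\Lambda$, $|\Lambda|=n$, as the scalar $\prod_{\Box\in\Lambda}\epsilon(\Box)$. These operators are unitary and equivariant, and (\ref{FL}) gives $E_{n+1}L_n=L'_nE_n$. Hence $T_z\cong T_{z'}$.

Conversely, suppose that there is a nonzero operator intertwining $T_z$ with $T_{z'}$. By Propositions \ref{PSing} and \ref{PComm}, $a_\zeta=a'_\zeta$ for all $\zeta$. For $\zeta\in Z$ this already means that $A_\zeta=A'_\zeta$.

Let $\zeta\notin Z$ and $c\in\Z$. The scalars in Proposition \ref{PWeak} must be the same for $z$ and $z'$, that is,
$$
\tr(u^*BuB')=\tr(u'^*Bu'B')\qquad\text{for all }B,B' .
$$
The maps $X\mapsto BXB'$ span all linear operators on $\End V^\zeta$. So the unit vectors $u$ and $u'$ are proportional, and
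\begin{equation}\label{prop}
A'_\zeta+c=\epsilon_c(A_\zeta+c),\qquad|\epsilon_c|=1,\quad c\in\Z .
\end{equation}
If $A_\zeta$ is a scalar, then so is $A'_\zeta$. Since $a_\zeta=a'_\zeta$, these scalars are equal or conjugate. If $A_\zeta$ is not a scalar, the traceless part of (\ref{prop}) shows that $\epsilon_c$ does not depend on $c$. Subtracting the equations for $c=1$ and $c=0$ then gives $\epsilon_c=1$, and so $A'_\zeta=A_\zeta$.\qed

\subsection{Proof of Theorem \ref{T4}}
(a) If $z$ is central, then all $u(\Box)$ are scalars of modulus $1$. By (\ref{embedding}), each component of $\eta_\omega$ in $H_n(\omega)$ is such a scalar times the identity operator. So $\eta_\omega$ is invariant under the diagonal subgroup, and
$$
\langle\Pi_{z,\omega}(x,e)\eta_\omega,\eta_\omega\rangle=\sum_{|\Lambda|=n}\frac{s_\Lambda(\omega)}{d(\Lambda)}\Tr\pi^\Lambda(x),\qquad x\in S_n(G).
$$
This character is extreme because $\Pi_{z,\omega}$ is irreducible. It is the one indexed by $\omega$ in Hora and Hirai \cite{HH}; compare \cite[Theorem 10.1]{Strahov}.

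If $z$ is not central, then some $A_\zeta$ is not a scalar, and in particular $\zeta\notin Z$. Suppose that $\xi$ is a unit vector invariant under the diagonal subgroup, either in $T_z$ or in a fiber where Proposition \ref{PWeak} holds. Then $X\xi=\xi X$ for all $X\in\W_n$. So $B_{\Box_m}\xi(B^{-1})_{\Box_m}=\xi$ for every unitary $B\in\End V^\zeta$. Proposition \ref{PWeak} gives $\tr(u^*BuB^{-1})=1$. By the equality case of the Cauchy--Schwarz inequality, $BuB^{-1}=u$ for all unitary $B$. Thus $u$, and with it $A_\zeta$, is a scalar, which is a contradiction.

\smallskip
(b) The center of $\mathcal M_{z,\omega}$ commutes with the whole irreducible representation $\Pi_{z,\omega}$. So $\mathcal M_{z,\omega}=\mathcal N\mathbin{\overline\otimes}\mathcal R$ is a factor, and so is $\mathcal N$. The algebra $\mathcal R$ is the infinite tensor product of the matrix algebras $\End V^\Box$, $\Box\in\mathcal D$, with respect to the states $B\mapsto\tr(Bu(\Box)u(\Box)^*)$. For a nonsingular box of color $\zeta$ and content $c$, the density of this state is proportional to
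\begin{equation}\label{state}
A_\zeta A_\zeta^*+c(A_\zeta+A_\zeta^*)+c^2 .
\end{equation}
The functions $z+z^*$ and $z*z^*$ are both central if and only if all the operators $A_\zeta+A_\zeta^*$ and $A_\zeta A_\zeta^*$ are scalars. In that case all the states are traces, and $\mathcal M_{z,\omega}$ is finite.

Otherwise there is a color $\zeta$, necessarily outside $Z$, for which (\ref{state}) is a scalar for at most one value of $c$. For large $c$ let $r_c$ be the ratio of the smallest to the largest eigenvalue of (\ref{state}). Then $0<r_c<1$ and $r_c\to1$. For almost every $\omega$ the set $\mathcal D$ contains all boxes of color $\zeta$, so each of the states (\ref{state}) occurs infinitely often in $\mathcal R$.

The finite factor $\mathcal N$ acts in a separable space, and is generated by an increasing sequence of direct sums of matrix algebras. So it is a matrix algebra or the hyperfinite $\mathrm{II}_1$ factor. Hence $\mathcal M_{z,\omega}$ is itself an infinite tensor product of matrix algebras. For such products we use the following results of Araki and Woods \cite{AW} on the asymptotic ratio set $r_\infty\subset[0,\infty)$. This set is closed, and its nonzero elements form a multiplicative group. If a state occurs infinitely often, then the ratios of its distinct nonzero eigenvalues belong to $r_\infty$. Up to isomorphism there is exactly one such product with $r_\infty=[0,\infty)$, and it is the Araki--Woods factor of type $\mathrm{III}_1$.

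In our case $r_\infty$ contains the numbers $r_c\neq1$, which tend to $1$. They generate a dense subgroup of $\R_{>0}$, so $r_\infty=[0,\infty)$.\qed

\end{document}
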